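\documentclass[11pt,onecolumn,journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sE}{\mathsf{E}}

\begin{document}

\title{Entangled Coins: No Savings for Common Randomness Generation, and a Capacity Gain for Noiseless Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When players share independent coins along the edges of a hypergraph, the least communication needed to generate common randomness is given by a linear program and attained by network coding. We ask what changes when the players share entangled quantum states, while all communication stays classical and noiseless. For common randomness nothing changes: the linear program remains a lower bound for every hypergraph, for states of any finite dimension, and for any number of rounds. Once different players want different coins, entanglement does lower the optimal rates. We give an explicit network of noiseless links and independent uniform messages whose capacity is increased by four-qubit GHZ states. For every $k$ we also give a network in which certain links need one bit each with entanglement and nearly $k$ bits each without it. As a consequence, the classical and quantum entropy cones of a causal structure can differ. The lower bound rests on a quantum H\"older inequality for nested groups of players.
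\end{abstract}

\section{Introduction}

Lower bounds on communication in a network are usually proved by manipulating entropies. A clean example is due to Han, Tatwawadi, Kurri, Zhou, Prabhakaran and Weissman \cite{Han}. In their model the players are the vertices of a hypergraph $G=(V,E)$, the members of each hyperedge may toss a shared coin as often as they like, and all players wish to output the same random variable $X$ after writing a message $M$ on a public blackboard. The best ratio $H(M)/H(X)$ is
\begin{equation}\label{eq:LP}
t(G)=\min\Big\{\sum_{v\in V}r_v:\ \sum_{v\in U}r_v\ge\sum_{e\subseteq U}s_e\ \ \forall\, U\subsetneq V,\quad \sum_{e\in E}s_e\ge1,\quad r,s\ge0\Big\}.
\end{equation}

The proof of this bound, like the converse proofs of network coding, conditions on the values of the shared coins. A physical source need not have such values. Suppose that Alice shares one Bell pair with Bob and another with Carol. They can measure the pairs and use the outcomes as coins. But Alice can also measure her two qubits jointly, which leaves Bob and Carol entangled, and they can postpone their own measurements until they have read the blackboard. In this protocol no random variable records what a source has delivered, and the entropy argument does not apply.

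In this paper we ask whether such a failure is a defect of the proof or a real opportunity to save communication. The answer depends on the task. If all players want the same randomness, we show that \eqref{eq:LP} remains the optimal rate on every hypergraph, whatever states are shared. If different players want different coins, we show that entanglement achieves rates that no classical code can approach, even with unlimited public randomness and blocklength. The second result gives ordinary network coding problems, with perfect classical links and independent uniform messages, whose capacity depends on whether the nodes are entangled.

\subsection{Related works}

Multiterminal secret key agreement was solved for unlimited communication by Csisz\'ar and Narayan \cite{CN}. For hypergraphical sources the cost of communication was determined in \cite{Han} and by Chan \cite{Chan}. Quantum versions with \emph{unlimited} communication have recently been settled. Sun \cite{Sun} showed that a network of GHZ states has the same conference key capacity as the corresponding network of coins. Shekhar and Elkouss \cite{SE}, and Ishihara, Roga and Takeoka \cite{IRT}, showed that spanning tree packing is optimal for distilling GHZ states from Bell pairs. These results count copies of given states. Theorem~\ref{thm:cr} counts communication and allows arbitrary states. Its main tool extends Finner's inequality \cite{Finner}, which Renou et al.\ \cite{Renou} proved for quantum networks with bipartite sources and weights on single players. The program \eqref{eq:LP} calls for weights on nested groups of players. The interpolated norms that we use for this purpose are of the kind developed by Pisier \cite{Pisier}.

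Entanglement does not increase the capacity of a classical point-to-point channel \cite{BSST}. It does increase the capacity of some interference and multiple access channels \cite{QS,LALS}, where a nonlocal game is built into the noise. It also reduces the cost of computing some functions \cite{BCD,BDHT}, and our strategies use the GHZ measurement of those works, which goes back to Mermin \cite{Mermin}. In network coding \cite{ACLY} there is no noise and no function to compute. Leung, Oppenheim and Winter \cite{LOW} studied entanglement assistance in the butterfly network, where it gives no advantage over classical coding. To our knowledge, no noiseless network with such an advantage was known. We use demands to force an algebraic structure on every good code, an idea from \cite{DFZ,ESG}. Our first example superimposes the Fano and non-Fano configurations of \cite{DFZ}, and our second uses the entropic sumset calculus of \cite{KV,Ruzsa,Tao}.

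Entropic Bell inequalities \cite{BC} can be violated when entropies are computed after fixing the measurement settings. Chaves, Majenz and Gross \cite{CMG} and Weilenmann and Colbeck \cite{WC16,WC17} studied the plain joint entropies of the observed variables of a causal structure. For the Bell scenario and related structures, these cannot distinguish a quantum common cause from a classical one \cite{WC16}. Whether they can in any causal structure was left open \cite{WC17}. Corollary~\ref{cor:cones} shows that they can.

\section{Main Results}

Let $G=(V,E)$ be a hypergraph with $V=[n]$, nonempty edges and no isolated vertex. In a \emph{quantum protocol} on $G$, each edge $e$ distributes a state $\rho_e$ on a finite-dimensional space $\bigotimes_{v\in e}\cH_{v,e}$, and the joint state is $\rho=\bigotimes_e\rho_e$. The states and dimensions may be chosen freely. In each of finitely many rounds, a prescribed player $v(t)$ applies an instrument to her systems, chosen according to the blackboard, and writes its classical outcome $M_t$. Messages may be empty. At the end each player $v$ makes a measurement to obtain an output $X_v$. All alphabets are finite. As in \cite{Han}, the cost of player $v$ is
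\begin{equation}\label{eq:cost}
r_v=\sum_{t:\,v(t)=v}H(M_t\mid M^{t-1}).
\end{equation}
It is at most the number of bits allotted to her, and $\sum_v r_v=H(M)$.

Our first theorem says that quantum protocols obey all the constraints of \eqref{eq:LP}.

\begin{theorem}\label{thm:cr}
Consider any quantum protocol on $G$, and let $\delta=\max_v H(X_1,\dots,X_n\mid X_v)$. There are numbers $s_e\ge0$ such that
\[
\sum_{e\in E}s_e\ge H(X_1),\qquad \sum_{v\in U}r_v+\delta\ge\sum_{e\subseteq U}s_e\quad\forall\,U\subsetneq V.
\]
In particular, $H(M)+n\delta\ge t(G)H(X_1)$.
\end{theorem}

If the outputs always agree, then $\delta=0$. If they have $\ell$ bits and disagree with vanishing probability, then $\delta=o(\ell)$ by Fano's inequality. Every feasible point of \eqref{eq:LP} is approached by classical linear codes \cite[Appendix B]{Han}. Hence the optimal communication rate with entanglement is exactly $t(G)$, and the region of individual rates is unchanged as well. In particular, the explicit strategies of \cite{Han} with rate $(n-k)/(n-1)$ on $k$-uniform hypergraphs are optimal among quantum protocols.

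The proof replaces conditioning on the coins by the following inequality. A family of sets is \emph{laminar} if any two members are disjoint or nested.

\begin{lemma}\label{lem:holder}
For each player $v$ let $0\le\Lambda_v\le I$ be an operator on her systems. For $S\subseteq V$ put $\Lambda_S=\bigotimes_{v\in S}\Lambda_v$ and $P_S=\tr[\rho\Lambda_S]$. Let $\cL$ be a laminar family of nonempty subsets of $V$, with weights $w_S\ge0$ satisfying
\begin{equation}\label{eq:load}
\sum_{S\in\cL:\ S\cap e\ne\emptyset}w_S\le1\qquad\forall\,e\in E.
\end{equation}
Then $P_V\le\prod_{S\in\cL}P_S^{w_S}$.
\end{lemma}

We now let different players want different things. In a \emph{coin exchange problem}, finitely many independent fair coins are each tossed $N$ times. Each player sees some coins and must recover some others. Thus each coin is shared along a hyperedge and must become common to a larger one. Players who may write on the blackboard are \emph{speakers}, and the rest are \emph{listeners}. A rate vector $(R_v)$ is \emph{classically achievable} if there are classical protocols with $r_v\le NR_v+o(N)$ and vanishing error probability as $N\to\infty$. They may use any number of rounds, and unlimited private and public randomness independent of the coins.

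\begin{theorem}\label{thm:gap}
The coin exchange problem of Definition~\ref{def:exchange} has six speakers $A_1,\dots,A_4,B,C$ and the following properties.
\begin{enumerate}
\item If $A_1,\dots,A_4$ share one four-qubit GHZ state per toss, the rates $R_{A_1}=\dots=R_{A_4}=R_B=1$, $R_C=6$ are achievable with $N=1$ and no error.
\item Every classically achievable rate vector satisfies
\begin{equation}\label{eq:134}
2\sum_{i=1}^4R_{A_i}+5R_B+20R_C\ge134.
\end{equation}
\end{enumerate}
\end{theorem}

The rates in the first part give $133$ in \eqref{eq:134}. This gap passes to the standard model of network coding. There a \emph{network} is a directed acyclic graph of noiseless classical links with given capacities, and independent uniform messages must be carried from their sources to the nodes that demand them. Its \emph{symmetric capacity} is the supremum of the rates at which all messages can be delivered simultaneously with vanishing error. Any shared randomness or entanglement is independent of the messages.

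\begin{corollary}\label{cor:network}
There is a network whose symmetric capacity is at least $1$ when four of its nodes share GHZ states, and at most $133/134$ when all nodes share unlimited classical randomness.
\end{corollary}

The proof of \eqref{eq:134} uses only Shannon's inequalities and the fact that a classical message is a function of what its sender knows. These are the ingredients of the standard outer bounds for network coding \cite{Yeung}, which therefore cannot be assumed to hold for entangled nodes.

The gap in Corollary~\ref{cor:network} is small, but the saving on a given set of links can be arbitrarily large.

\begin{theorem}\label{thm:unbounded}
For every integer $k\ge2$ and every $\varepsilon>0$ there is a network with fixed message rates, a set of designated links of common capacity $c$, and fixed capacities on all other links, such that:
\begin{enumerate}
\item with one GHZ state per use, all demands are met without error when $c=1$;
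\item with unlimited shared randomness, the demands can be met with vanishing error only if $c\ge k-\varepsilon$.
\end{enumerate}
\end{theorem}

\begin{remark}
Bipartite entanglement suffices in Corollary~\ref{cor:network} and Theorem~\ref{thm:unbounded}, even if it is shared only between the two ends of a link. Add a node without inputs, join it to each holder of a GHZ qubit by a link of capacity $2$, and place Bell pairs across these links. The new node distributes the GHZ state by teleportation. In a classical code it can only distribute randomness, so the converse bounds are unaffected.
\end{remark}

Finally, a \emph{causal structure} is a directed acyclic graph with observed and latent nodes. In a classical model, each node is a function of its parents and of independent noise. In a quantum model, latent nodes may distribute quantum systems, which their children measure. The classical or quantum \emph{entropy cone} is the closure of the set of positive multiples of the vectors of joint entropies of the observed nodes in such models.

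\begin{corollary}\label{cor:cones}
There is a causal structure with one latent node whose quantum entropy cone strictly contains its classical entropy cone.
\end{corollary}

\subsection{Organization}
Section~\ref{sec:four} describes the problem and the strategy of Theorem~\ref{thm:gap}. Section~\ref{sec:general} does the same for Theorem~\ref{thm:unbounded} and discusses open questions. The lower bounds are proved in the appendices: Theorem~\ref{thm:cr} in Appendix~\ref{app:cr}, the classical bound of Theorem~\ref{thm:gap} and both corollaries in Appendix~\ref{app:gap}, the classical bound of Theorem~\ref{thm:unbounded} in Appendix~\ref{app:unbounded}, and Lemma~\ref{lem:holder} in Appendix~\ref{app:holder}.

\subsection{Notations}
We write $[n]=\{1,\dots,n\}$ and $\ZZ_q$ for the integers modulo $q$. Logarithms are to base $2$. For $U\subseteq V$ we put $r(U)=\sum_{v\in U}r_v$ and $X_U=(X_v)_{v\in U}$. An operator on some tensor factors is extended by the identity on the others. For $x\in\ZZ_4$, its \emph{low bit} is $\bar x=x\bmod2$, and the other binary digit is its \emph{high bit}.

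\section{Achievability: Addition Modulo Four}\label{sec:four}

In this section we prove the first part of Theorem~\ref{thm:gap}. We describe the problem in Section~\ref{sub:problem} and the strategy in Section~\ref{sub:scheme}.

\subsection{The coin exchange problem}\label{sub:problem}

\begin{definition}\label{def:exchange}
There are fourteen coins, which form the low and high bits of seven independent uniform symbols $x_1,x_2,x_3,x_4,y_1,y_2,y_3\in\ZZ_4$. Write $x=(x_1,\dots,x_4)$ and $\bar x=(\bar x_1,\dots,\bar x_4)$. Speaker $A_i$ sees $x_i$, speaker $B$ sees $\bar x$, and speaker $C$ sees all coins. The speakers want nothing. There are thirteen listeners:
\begin{center}
\begin{tabular}{llll}
\hline
 & sees & wants & number\\
\hline
{\rm(L1)} & $(x_j)_{j\ne i}$ & $x_i$ & one for each $i\in[4]$\\
{\rm(L2)} & $x_i,\ x_4$ & $y_i$ & one for each $i\in[3]$\\
{\rm(L3)} & $(x_j)_{j\in[3]\setminus\{i\}}$ & $y_i$ & one for each $i\in[3]$\\
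{\rm(L4)} & $y_1,\ y_2$ & $\bar y_3$ & one\\
{\rm(L5)} & $\bar y_3,\ \bar x_2,\ \bar x_4$ & $\bar x$ & one\\
{\rm(L6)} & $y_1,\ y_2,\ y_3$ & $\bar x$ & one\\
\hline
\end{tabular}
\end{center}
\end{definition}

No listener asks for a sum, but the demands are designed so that addition in $\ZZ_4$ serves all of them at once.

\begin{lemma}\label{lem:decode}
Every listener can decode from the values in $\ZZ_4$ of
\[
\sigma=x_1+x_2+x_3+x_4\qquad\text{and}\qquad y_i-x_i-x_4,\quad i\in[3].
\]
\end{lemma}

\begin{proof}
Given these values, knowing $y_i$ is equivalent to knowing $z_i=x_i+x_4$, and knowing $\bar y_i$ is equivalent to knowing $\bar z_i$. This settles (L1), (L2) and (L3). For the others, note that
\[
z_1+z_2+z_3=\sigma+2x_4 .
\]
Listener (L4) finds $\bar z_3$ by reducing this identity modulo $2$. Listener (L5) finds $\bar x_3$ from $\bar z_3$ and $\bar x_4$, and then $\bar x_1$ from $\bar\sigma$. Listener (L6) finds $2x_4$, hence $\bar x_4$, and then each $\bar x_i$ from $\bar z_i$.
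\end{proof}

\subsection{Achievability scheme}\label{sub:scheme}

We recall the measurement of \cite{Mermin,BCD,BDHT}. Let each of several players hold one qubit of the GHZ state $(|0\cdots0\rangle+|1\cdots1\rangle)/\sqrt2$ and an input $u_j\in\ZZ_q$, where $q$ is even and $\sum_ju_j\in\{0,q/2\}$. Player $j$ multiplies $|1\rangle$ by $\exp(2\pi\mathrm{i}u_j/q)$, applies a Hadamard gate, and measures a bit $a_j$. After the phase gates, the state is $(|0\cdots0\rangle\pm|1\cdots1\rangle)/\sqrt2$, with the plus sign exactly when $\sum_ju_j=0$. The Hadamard gates map these two states to superpositions of strings of even and odd parity, respectively. Therefore
\begin{equation}\label{eq:ghz}
\sum_ju_j=\frac q2\sum_ja_j\quad\text{in }\ZZ_q .
\end{equation}

\begin{definition}[Communication strategy for the coin exchange problem]\label{def:strategy}
The speakers proceed as follows.
\begin{enumerate}
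\item Speaker $C$ writes $y_i-x_i-x_4$ for $i\in[3]$.
\item Speaker $B$ writes the parity $b\in\{0,1\}$ of $\bar x_1+\dots+\bar x_4$.
\item Speakers $A_1,\dots,A_4$ perform the above measurement with $q=4$ and inputs $x_1,x_2,x_3,x_4-b$. Each writes her outcome $a_i$.
\end{enumerate}
\end{definition}

The inputs in the last step sum to $\sigma-b\in\{0,2\}$, so \eqref{eq:ghz} gives $\sigma=b+2(a_1+\dots+a_4)$. By Lemma~\ref{lem:decode}, all listeners decode. Speaker $C$ writes six bits and the other speakers write one bit each, which proves the first part of Theorem~\ref{thm:gap}.

Classical speakers $A_i$ could write their high bits instead, but the listeners would then lack the carry from adding the low bits. Appendix~\ref{app:gap} shows that no classical code, linear or not, avoids this difficulty.

\section{Generalization: Arbitrarily Large Savings}\label{sec:general}

We now replace $\ZZ_4$ by $\ZZ_{2^k}$ and use many entangled nodes.

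\subsection{The network}

Fix $k\ge2$ and an integer $D\ge1$. Put $q=2^k$ and $n=3^D$. Let $\cF$ be the finite abelian group of linear forms
\[
\phi=c_1x_1+\dots+c_nx_n+c_0d,\qquad c_1,\dots,c_n\in\ZZ_q,\quad c_0\in\ZZ_2,
\]
in variables $x_i\in\ZZ_q$ and $d\in\{0,q/2\}$. Thus $2d=0$. Let $\sigma=x_1+\dots+x_n$ and $s=\sigma+d$.

\begin{definition}\label{def:network}
The network has an independent message $m_\phi$ for each $\phi\in\cF$. It is uniform on $\ZZ_q$, except that $m_d$ is uniform on $\{0,q/2\}$. We regard $m_s$ as two messages: $m_s\bmod q/2$ and the remaining top bit. A node \emph{sees} a message if it has a link of full rate from that message's source. The other nodes are as follows.
\begin{enumerate}
\item A \emph{hub} sees all messages. It has one outgoing link, of capacity $k(|\cF|-n-1)$, to a node that is joined to every listener and to the receiver by links of the same capacity.
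\item For each pair $\phi,\psi\in\cF$, possibly equal, a \emph{listener} sees $m_\phi,m_\psi$ and demands $m_{\phi+\psi}$. One more listener sees $m_{2s}$ and demands $m_s\bmod q/2$.
\item For each $i\in[n]$, a \emph{relay} sees $m_{x_i}$ and has a link of capacity $c$ to the receiver. These are the designated links.
\item The \emph{receiver} sees $m_s$ and demands $m_d$.
\end{enumerate}
\end{definition}

\subsection{Achievability scheme}

Let $[\phi]\in\ZZ_q$ be the value of $\phi$ at $x_i=m_{x_i}$ and $d=m_d$.

\begin{definition}[Communication strategy for the network]
The nodes proceed as follows.
\begin{enumerate}
\item The hub sends $m_\phi-[\phi]$ for every $\phi\notin\{x_1,\dots,x_n,d\}$, and these values are forwarded.
\item The receiver computes $[s]$. The relays and the receiver measure an $(n+1)$-qubit GHZ state as in Section~\ref{sub:scheme}, with inputs $m_{x_1},\dots,m_{x_n}$ and $-[s]$. Each relay sends its outcome to the receiver.
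\end{enumerate}
\end{definition}

After the first step, knowing $m_\phi$ is equivalent to knowing $[\phi]$. The listeners decode because $[\phi+\psi]=[\phi]+[\psi]$ and because $[2s]$ determines $[s]\bmod q/2$. The inputs in the second step sum to $-m_d=m_d$, so the receiver decodes by \eqref{eq:ghz}. This proves the first part of Theorem~\ref{thm:unbounded}.

In Appendix~\ref{app:unbounded} we show that classical codes require
\begin{equation}\label{eq:cbound}
c\ge k-\frac{3kq}{D}.
\end{equation}
Taking $D\ge3kq/\varepsilon$ gives the second part. The value $c=k$ suffices classically, since the relays can then forward their messages.

\subsection{Further discussions}

Theorem~\ref{thm:unbounded} gives an unbounded saving on some links while the others are held fixed. It does not give an unbounded ratio of symmetric capacities, and we do not know whether that ratio is bounded over all networks. Similarly, Theorem~\ref{thm:gap} concerns the rates of individual speakers. We do not know whether entanglement can reduce the unweighted total in a coin exchange problem, or whether it helps when there is a single speaker, which is the case of index coding.

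\appendices

\section{Proof of Theorem~\ref{thm:cr}}\label{app:cr}

Let $Z=(M,X_1,\dots,X_n)$, and fix a value $z=(m,x_1,\dots,x_n)$. If player $v$ is fed the other players' messages from $m$, the event that she writes her own messages from $m$ and outputs $x_v$ is one outcome of a measurement on her systems. Let $0\le\Lambda_v^{m,x_v}\le I$ be its operator, and put
\[
P_S(z)=\tr\Big[\rho\bigotimes_{v\in S}\Lambda_v^{m,x_v}\Big].
\]
Then $P_V$ is the law of $Z$.

Fix a nonempty $S\subseteq V$ and let $U=V\setminus S$. Consider the experiment in which the players in $S$ follow the protocol, while each message of a player in $U$ is drawn from the true conditional law of $M_t$ given $M^{t-1}$. At the end, $X_U$ is drawn from its true conditional law given $(M,X_S)$. The outcome has the probability distribution
\[
Q_S(z)=P_S(z)\,\Pr(x_U\mid m,x_S)\prod_{t:\,v(t)\in U}\Pr(m_t\mid m^{t-1}).
\]
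Relative entropy is nonnegative, so $\EE[-\log Q_S(Z)]\ge H(Z)$. Using \eqref{eq:cost} and $H(X_U\mid M,X_S)\le\delta$, we obtain
\begin{equation}\label{eq:f}
\EE[-\log P_S(Z)]\ge f(S):=H(Z)-r(V\setminus S)-\delta .
\end{equation}

Now consider the linear program
\begin{equation}\label{eq:cover}
\min\Big\{\sum_es_e:\ s\ge0,\quad \sum_{e:\,e\cap S\ne\emptyset}s_e\ge f(S)\quad\forall\,\emptyset\ne S\subseteq V\Big\}.
\end{equation}
Its dual maximizes $\sum_Sw_Sf(S)$ over nonnegative weights on all nonempty sets, subject to \eqref{eq:load}. The dual feasible set is compact because there is no isolated vertex.

We apply the standard uncrossing argument. Among the optimal dual solutions choose one that maximizes $\sum_Sw_S|S|^2$. Suppose that two sets $S,T$ of positive weight intersect but are not nested. Subtract a small amount from $w_S$ and $w_T$ and add it to $w_{S\cap T}$ and $w_{S\cup T}$. No sum in \eqref{eq:load} increases. The objective is unchanged, because $f(S\cap T)+f(S\cup T)=f(S)+f(T)$. But $\sum_Sw_S|S|^2$ increases, a contradiction. So the support of $w$ is laminar.

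By \eqref{eq:f}, and by Lemma~\ref{lem:holder} applied to each $z$ of positive probability,
\[
\sum_Sw_Sf(S)\le\EE\Big[-\log\prod_SP_S(Z)^{w_S}\Big]\le\EE[-\log P_V(Z)]=H(Z).
\]
By duality, \eqref{eq:cover} has a feasible point with $\sum_es_e\le H(Z)$. Increasing one coordinate, we may assume $\sum_es_e=H(Z)\ge H(X_1)$. For $U\subsetneq V$, the constraint for $S=V\setminus U$ then gives
\[
\sum_{e\subseteq U}s_e=H(Z)-\sum_{e:\,e\cap S\ne\emptyset}s_e\le r(U)+\delta .
\]
Finally, if $H(X_1)>0$, the numbers $(r_v+\delta)/H(X_1)$ and $s_e/H(X_1)$ are feasible in \eqref{eq:LP}. This gives the last assertion. \qed

\section{Proof of Theorem~\ref{thm:gap} and Its Corollaries}\label{app:gap}

\subsection{The classical bound}

Take a sequence of classical protocols achieving $(R_v)$. Each symbol now stands for its $N$ copies. Let $\lambda$ be all public and private randomness, which is independent of the coins. Pass to a subsequence along which the following limits exist for every set $T$ of coins and every speaker $v$:
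\[
h(T)=\lim\frac{H(T\mid M,\lambda)}N,\qquad
J_v(T)=\lim\frac1N\sum_{t:\,v(t)=v}H(M_t\mid M^{t-1},\lambda,T).
\]
The function $h$ satisfies Shannon's inequalities. Say that $T$ \emph{determines} $T'$ if $h(T,T')=h(T)$. By Fano's inequality, what a listener sees determines what she wants. We use submodularity in the following form:
\begin{equation}\label{eq:sub}
h(T_0)+h(T_1,T_2)\le h(T_1)+h(T_2)\quad\text{if $T_1$ and $T_2$ each determine $T_0$.}
\end{equation}

\emph{Step 1: what the listeners need.} Put $\Sigma=\sum_{i=1}^4h(x_i)$. By (L2), (L3) and \eqref{eq:sub}, we have $h(y_i)+h(x)\le\Sigma$. Hence $h(y_i)\le\Sigma-h(\bar x)$ for $i\in[3]$. By (L6), and then (L4) with \eqref{eq:sub},
\[
h(\bar y_3)+h(\bar x)\le h(\bar y_3)+h(y_1,y_2,y_3)\le h(y_1,y_2)+h(y_3)\le3\Sigma-3h(\bar x).
\]
By (L5), $h(\bar x)\le h(\bar y_3)+2$. Together these give
\begin{equation}\label{eq:need}
5h(\bar x)\le3\Sigma+2 .
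\end{equation}

\emph{Step 2: what the speakers can supply.} Each $J_v$ is nonincreasing in $T$, and $J_v(\emptyset)\le R_v$. Since the protocol is classical,
\begin{equation}\label{eq:det}
J_v(T)=0\quad\text{if $T$ contains all the coins that $v$ sees.}
\end{equation}
For $T\subseteq T'$ the chain rule gives
\begin{equation}\label{eq:chain}
\lim\frac{I(M;T'\mid T,\lambda)}N=\sum_v\big(J_v(T)-J_v(T')\big),
\end{equation}
and every term on the right is nonnegative. We apply \eqref{eq:chain} four times.

First let $T=x$ and let $T'$ be all coins. The left side is $6$ by (L2), and only $C$ contributes on the right. So $J_C(x)=6$.

Next let $T=T_i$ consist of all bits of $x$ except the high bit of $x_i$, and let $T'=x$. The left side is $1$ by (L1), and only $A_i$ and $C$ contribute. Since $\bar x\subseteq T_i$,
\begin{equation}\label{eq:seven}
1=J_{A_i}(T_i)+J_C(T_i)-6\le J_{A_i}(\bar x)+J_C(\bar x)-6 .
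\end{equation}

Put $\alpha=\sum_iJ_{A_i}(\emptyset)$. Taking $T=\emptyset$ and $T'=\bar x$, and using \eqref{eq:seven} for each $i$,
\begin{align*}
4-h(\bar x)&\le\alpha+R_B+R_C-\sum_{i=1}^4J_{A_i}(\bar x)-J_C(\bar x)\\
&\le\alpha+R_B+R_C-28+3J_C(\bar x).
\end{align*}
As $J_C(\bar x)\le R_C$, it follows that
\begin{equation}\label{eq:low}
h(\bar x)\ge32-\alpha-R_B-4R_C .
\end{equation}

Lastly, $T=\emptyset$ and $T'=x_i$ give $2-h(x_i)\ge J_{A_i}(\emptyset)$ by \eqref{eq:det}. Hence $\Sigma\le8-\alpha$.

Substituting this bound and \eqref{eq:low} into \eqref{eq:need}, we get
\[
160-5\alpha-5R_B-20R_C\le26-3\alpha .
\]
Thus $2\alpha+5R_B+20R_C\ge134$. Since $\alpha\le\sum_iR_{A_i}$, this proves \eqref{eq:134}. \qed

\subsection{Proof of Corollary~\ref{cor:network}}

Make each of the fourteen coins a message, with a link of capacity $1$ from its source to each player who sees it. Give each speaker a single outgoing link, to a forwarding node of her own. Its capacity is $6$ for $C$ and $1$ for the others. Join each forwarding node to every listener, and the forwarding node of $B$ also to $A_4$, by links of the same capacity as its incoming link.

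This network is acyclic, and Definition~\ref{def:strategy} achieves rate $1$ on it. A classical code of rate $R$ yields a blackboard protocol: each speaker writes what she sends on her outgoing link, and all local randomness is made public. The rates per toss are $6/R$ for $C$ and $1/R$ for the others. So \eqref{eq:134} gives $133/R\ge134$. \qed

\subsection{Proof of Corollary~\ref{cor:cones}}

The observed nodes are the fourteen coins, which have no parents, and the six speakers' messages. The parents of a message are the coins its speaker sees. In addition, the message of $B$ is a parent of that of $A_4$, and one latent node is a parent of the messages of $A_1,\dots,A_4$. Definition~\ref{def:strategy} is a quantum model of this structure. Let $\mathbf h$ be its entropy vector.

Suppose that the entropy vectors of some classical models, divided by positive numbers $N$, converge to $\mathbf h$. Let $\lambda$ consist of the latent variable and the noise at the message nodes. The coins and $\lambda$ are mutually independent, and each message is a function of its observed parents and $\lambda$. In the limit, each coin has normalized entropy $1$, and the messages have normalized entropies at most $1,1,1,1,1,6$. Also, what each listener wants has normalized entropy $0$ given the messages and what she sees. These are the only facts used in the proof of \eqref{eq:134}, so $133\ge134$. Hence $\mathbf h$ is outside the classical cone. \qed

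\section{Proof of Theorem~\ref{thm:unbounded}}\label{app:unbounded}

It remains to prove \eqref{eq:cbound}. Take classical codes of blocklength $N\to\infty$ with vanishing error. We allow link loads to exceed their capacities by $o(N)$. Let $\lambda$ be all public and private randomness, $M_0$ the hub's transmission, and $a_i$ the transmission of relay $i$. Along a subsequence, define
\[
h(\cdot)=\lim\frac{H(\,\cdot\mid M_0,\lambda)}N,\qquad
g(\cdot)=h(\,\cdot\mid a_1,\dots,a_n).
\]
In the arguments of $h$ and $g$ we write $\phi$ for the $N$ copies of $m_\phi$. Thus $\phi+\psi$ names a message of the network, and no linearity of the code is assumed. Independence will mean additivity of $g$, and \eqref{eq:sub} holds for $g$.

\subsection{What the demands force}

By Fano's inequality, $h(\phi+\psi\mid\phi,\psi)=0$ for all $\phi,\psi$. Since $\cF$ is finite, the value of $h$ or $g$ on a nonempty set of forms therefore depends only on the subgroup it generates. The last listener and the receiver give
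\begin{equation}\label{eq:two}
g(s)\le g(2s)+1,\qquad g(d\mid s)=0 .
\end{equation}

The messages have total rate $k(|\cF|-1)+1$. Subtracting the hub's capacity gives
\[
h(x_1,\dots,x_n,d)=h(\cF)\ge nk+1 .
\]
Put $b_i=h(a_i)\le c$. As $a_i$ is a function of $m_{x_i}$ and $\lambda$, we have $g(x_i)\le h(x_i\mid a_i)\le k-b_i$. Also $g(d)\le1$. On the other hand, $g(x_1,\dots,x_n,d)\ge nk+1-\sum_ib_i$. So equality holds throughout:
\begin{equation}\label{eq:indep}
x_1,\dots,x_n,d\ \text{are independent},\qquad g(x_i)\ge k-c,\qquad g(d)=1 .
\end{equation}
Consequently, forms in disjoint sets of variables are independent. The zero form is determined by each of $x_1$ and $x_2$, so $g(0)=0$.

By \eqref{eq:two}, \eqref{eq:indep} and $2s=2\sigma$,
\[
g(\sigma)+1=g(\sigma,d)=g(s,d)=g(s)\le g(2\sigma)+1 .
\]
Hence $g(\sigma\mid2\sigma)=0$. For $A\subseteq[n]$ write $x_A=\sum_{i\in A}x_i$. By independence,
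\[
g(x_A\mid2x_A)=g(x_A\mid2x_A,x_{[n]\setminus A})=g(\sigma\mid2\sigma,x_{[n]\setminus A})=0 .
\]
In other words, doubling loses nothing on any subset sum:
\begin{equation}\label{eq:double}
g(2x_A)=g(x_A).
\end{equation}

\subsection{Sumset inequalities}

For sums of random variables, the second and third inequalities below are the Ruzsa triangle inequality and the Kaimanovich--Vershik inequality \cite{Ruzsa,Tao,KV}. We check that their usual proofs apply to $g$.

\begin{lemma}
Let $\phi,\psi,\chi\in\cF$. If $\phi$ and $\psi$ are independent, then
\begin{equation}\label{eq:R1}
g(\phi+\psi)\ge g(\phi).
\end{equation}
If $\chi$ is independent of the pair $(\phi,\psi)$, then
\begin{equation}\label{eq:R2}
g(\phi-\psi)+g(\chi)\le g(\phi+\chi)+g(\psi+\chi).
\end{equation}
If $\phi,\psi,\chi$ are independent, then
\begin{equation}\label{eq:R3}
g(\phi+\psi+\chi)+g(\phi)\le g(\phi+\psi)+g(\phi+\chi).
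\end{equation}
\end{lemma}

\begin{proof}
For \eqref{eq:R1}, we have $g(\phi+\psi)\ge g(\phi+\psi\mid\psi)=g(\phi)$. For \eqref{eq:R2}, apply \eqref{eq:sub} to the pairs $(\phi,\psi)$ and $(\phi+\chi,\psi+\chi)$. Each determines $\phi-\psi$, and their joint entropy is $g(\phi,\psi)+g(\chi)$. For \eqref{eq:R3}, apply \eqref{eq:sub} to $(\phi+\psi,\chi)$ and $(\phi+\chi,\psi)$. Each determines $\phi+\psi+\chi$, and their joint entropy is $g(\phi)+g(\psi)+g(\chi)$.
\end{proof}

\subsection{The lower bound}

Split $[n]$ repeatedly into three equal parts, forming a ternary tree of depth $D$. Walk down from the root, always moving to a child $A$ with the smallest value of $g(x_A)$. These values lie in $[0,k]$ and do not increase, by \eqref{eq:R1}. At some step the value therefore drops by at most $\eta=k/D$. Let $\alpha,\beta,\gamma$ be the subset sums of the three children at that step. They are independent. By \eqref{eq:R1}, the values of $g$ on these three forms and on their pairwise sums all lie in one interval of length $\eta$. In particular, \eqref{eq:R2} gives
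\begin{equation}\label{eq:diff}
g(\beta-\gamma)\le g(\beta+\alpha)+g(\gamma+\alpha)-g(\alpha)\le g(\beta)+2\eta .
\end{equation}

For any integer $j\ge0$,
\begin{align*}
g(\beta+(j+1)\alpha)
&\overset{\rm(a)}{\le} g(\beta+j\alpha-\gamma)+g(\alpha+\gamma)-g(\gamma)\\
&\overset{\rm(b)}{\le} g(\beta+j\alpha)+g(\beta-\gamma)-g(\beta)+\eta\\
&\overset{\rm(c)}{\le} g(\beta+j\alpha)+3\eta ,
\end{align*}
where (a) is \eqref{eq:R2} for $(\beta+j\alpha,-\alpha,-\gamma)$, (b) is \eqref{eq:R3} for $(\beta,j\alpha,-\gamma)$, and (c) is \eqref{eq:diff}. Hence $g(\beta+j\alpha)\le g(\beta)+3j\eta$. It follows that
\begin{align*}
g(j\alpha)-g(2j\alpha)
&=g(j\alpha\mid2j\alpha,\beta)\\
&=g(\beta+j\alpha\mid2\beta+2j\alpha,\beta)\\
&\le g(\beta+j\alpha)-g(2\beta+2j\alpha)\\
&\le g(\beta)+3j\eta-g(2\beta)=3j\eta ,
\end{align*}
where the last line uses \eqref{eq:R1} and \eqref{eq:double}. Sum this over $j=1,2,4,\dots,q/2$. The left side telescopes, and $q\alpha=0$, so $g(\alpha)\le3q\eta$. But \eqref{eq:R1} and \eqref{eq:indep} give $g(\alpha)\ge k-c$. This proves \eqref{eq:cbound}. \qed

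\section{Proof of Lemma~\ref{lem:holder}}\label{app:holder}

The lemma is trivial if $P_V=0$. Otherwise all $P_S$ are positive, and by continuity we may assume that all $\rho_e$ and $\Lambda_v$ are positive definite and that the inequalities \eqref{eq:load} are strict.

\subsection{A scale of norms}

Number the edges $1,\dots,L$. For a nonempty $S\subseteq V$ let
\[
\cH_S^{e}=\bigotimes_{e'\le e}\ \bigotimes_{v\in S\cap e'}\cH_{v,e'}
\]
be the systems that $S$ receives from the first $e$ edges, with $\cH_S^0=\mathbb{C}$. Let $\rho_{S,e}$ be the marginal of $\rho_e$ on $S\cap e$. For an operator $Y$ on $\cH_S^e$, define the operator
\[
\sE_e(Y)=\tr_e\big[(I\otimes\rho_{S,e})Y\big]
\]
on $\cH_S^{e-1}$, where the trace is over the systems from edge $e$. The map $\sE_e$ is positive and unital. It satisfies $\sE_e(AYB)=A\,\sE_e(Y)B$ for operators $A,B$ on $\cH_S^{e-1}$.

For an operator $K$ on $\cH_S^e$, let $\|K\|_0$ be its operator norm, and put
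\[
\|K\|_1=\|\sE_e(K^*K)\|_0^{1/2}.
\]
This is a norm: it is the operator norm of $\xi\mapsto K(\xi\otimes\psi)$, where $\psi$ purifies the positive definite state $\rho_{S,e}$. For $0<\theta<1$, let $\|\cdot\|_\theta$ be the complex interpolation norm between these two.

We use three standard facts about complex interpolation of finite-dimensional normed spaces \cite[Section 4.1, Theorems 4.4.1 and 4.6.1]{BL}.
\begin{itemize}
\item Interpolating between $\|\cdot\|_{\theta_0}$ and $\|\cdot\|_{\theta_1}$ with parameter $w$ gives exactly $\|\cdot\|_{(1-w)\theta_0+w\theta_1}$.
\item A linear or bilinear map that is contractive at both endpoints is contractive for the interpolated norms.
\item Let $F$ be entire and bounded on $0\le\operatorname{Re}\zeta\le1$. If $\|F(\zeta)\|_{\theta_j}\le1$ on the line $\operatorname{Re}\zeta=j$ for $j=0,1$, then $\|F(w)\|_{(1-w)\theta_0+w\theta_1}\le1$.
\end{itemize}

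\begin{lemma}\label{lem:norms}
The norms have the following properties.
\begin{enumerate}
\item $\|K\|_1\le\|K\|_\theta$. If $S\cap e=\emptyset$, all the norms coincide.
\item $\|UKU'\|_\theta=\|K\|_\theta$ for unitaries $U$ on $\cH_S^e$ and $U'$ on $\cH_S^{e-1}$.
\item Let $S,S'$ be disjoint, and let $K,K'$ act on $\cH_S^e,\cH_{S'}^e$. If $\theta+\theta'\le1$, then
\[
\|K\otimes K'\|_{\theta+\theta'}\le\|K\|_\theta\,\|K'\|_{\theta'} .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The first two properties hold for $\theta=0,1$, and follow for all $\theta$ by interpolation. The third is clear at $(\theta,\theta')=(0,0)$. At $(1,0)$ it follows by applying the map $\sE_e$ for $S\cup S'$ to
\[
K^*K\otimes K'^*K'\le\|K'\|_0^2\;K^*K\otimes I ,
\]
since the image of the right side involves only the marginal $\rho_{S,e}$. The point $(0,1)$ is symmetric. By the first two interpolation facts, the set of pairs $(\theta,\theta')$ for which the property holds is convex. It therefore contains the whole triangle.
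\end{proof}

Given operators $K_e$ on $\cH_S^e$ for $e\in[L]$, define operators $Y_e$ on $\cH_S^e$ by
\begin{equation}\label{eq:Y}
Y_L=I,\qquad Y_{e-1}=\sE_e(K_e^*Y_eK_e).
\end{equation}
Because $\rho$ is a product over the edges, averaging them out from last to first gives
\begin{equation}\label{eq:Y0}
Y_0=\tr\big[\rho\,(K_L\cdots K_1)^*(K_L\cdots K_1)\big].
\end{equation}

\subsection{A factorization}

\begin{lemma}\label{lem:factor}
Let $S\subseteq V$ be nonempty, and let $\cL$ be a laminar family of nonempty subsets of $S$ with weights $w_T\ge0$. Suppose that each \emph{load} $c_e=\sum_{T\in\cL:\,T\cap e\ne\emptyset}w_T$ is less than $1$. Then there are operators $K_e$ on $\cH_S^e$ with $\|K_e\|_{c_e}\le1$ and
\[
\Lambda_S^{1/2}=\Big(\prod_{T\in\cL}P_T^{w_T}\Big)^{1/2}K_L\cdots K_1 .
\]
\end{lemma}

\begin{proof}
We use induction on $|S|+|\cL|$. If $\cL$ is empty, take $K_L=\Lambda_S^{1/2}$ and $K_e=I$ for $e<L$.

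Suppose that $\cL$ is nonempty and $S\notin\cL$. Let $T$ be a maximal member. Every member lies in $T$ or in $S\setminus T$. Apply the induction hypothesis to these two sets, and take the tensor product of the two factorizations edge by edge. The loads add, so the third part of Lemma~\ref{lem:norms} gives the required bounds.

Suppose finally that $S\in\cL$, and write $w=w_S$. Some edge meets $S$, so $w<1$. Remove $S$ from the family and divide the other weights by $1-w$. The new load is $c_e'=(c_e-w)/(1-w)<1$ if $e$ meets $S$, and $c_e'=0$ otherwise. By induction,
\[
\Lambda_S^{1/2}=\Gamma^{1/2}K_L\cdots K_1,\qquad
\Gamma=\prod_{T\in\cL\setminus\{S\}}P_T^{w_T/(1-w)},\qquad
\|K_e\|_{c_e'}\le1 .
\]
Each $K_e$ is invertible because the product is. So the operators $Y_e$ of \eqref{eq:Y} are positive definite, and $Y_0=P_S/\Gamma$ by \eqref{eq:Y0}. Define
\[
F_e(\zeta)=Y_e^{\zeta/2}\,K_e\,Y_{e-1}^{-\zeta/2}.
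\]
This function is entire and bounded on $0\le\operatorname{Re}\zeta\le1$. Imaginary powers of positive definite operators are unitary. By the second part of Lemma~\ref{lem:norms}, the norms of $F_e(\zeta)$ therefore depend only on $\operatorname{Re}\zeta$. We have $\|F_e(0)\|_{c_e'}\le1$. We also have $\|F_e(1)\|_1=1$, since
\[
\sE_e\big(F_e(1)^*F_e(1)\big)=Y_{e-1}^{-1/2}\,\sE_e(K_e^*Y_eK_e)\,Y_{e-1}^{-1/2}=I .
\]
Interpolation gives $\|F_e(w)\|_{(1-w)c_e'+w}\le1$. The index equals $c_e$ if $e$ meets $S$, and is irrelevant otherwise. The product of the new factors telescopes:
\[
F_L(w)\cdots F_1(w)=Y_0^{-w/2}K_L\cdots K_1 .
\]
Hence $\Lambda_S^{1/2}=(\Gamma^{1-w}P_S^w)^{1/2}F_L(w)\cdots F_1(w)$, as required.
\end{proof}

To finish the proof of Lemma~\ref{lem:holder}, apply Lemma~\ref{lem:factor} with $S=V$. The factors satisfy $\|K_e\|_1\le1$, that is, $\sE_e(K_e^*K_e)\le I$. Downward induction in \eqref{eq:Y} gives $Y_e\le I$ for all $e$. By \eqref{eq:Y0},
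\[
P_V=Y_0\prod_{S\in\cL}P_S^{w_S}\le\prod_{S\in\cL}P_S^{w_S}.
\]
\qed

\end{document}
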